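# An explicit barrier for the Banik–Bharali visibility theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banik and Bharali proved a lower bound for the Kobayashi metric, a visibility theorem and a Picard-type theorem for $C^2$ pseudoconvex domains whose Levi form degenerates to finite order along a totally real submanifold. Their proofs use Hölder regularity for the complex Monge–Ampère equation. We give elementary proofs of all three results, with the same sharp exponent. They rest on one explicit function, $u=|g|^2-(|g|^m-r)^{2/m}$, where $r$ defines the domain and $g$ defines the submanifold.

## 1. Introduction

### 1.1. The theorem

Let $\Omega\subsetneq\mathbb C^n$, $n\ge2$, be a domain, not necessarily bounded, and let $\delta(z)=\operatorname{dist}(z,\partial\Omega)$. The Kobayashi metric is
$$
k_\Omega(z;v)=\inf\{\alpha>0:\ f(0)=z,\ \alpha f'(0)=v\ \text{ for some holomorphic } f:\mathbb D\to\Omega\}.
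$$
The Kobayashi pseudodistance is denoted by $K_\Omega$, and $\Omega$ is *hyperbolic* if $K_\Omega$ is a distance.

For $\lambda\ge1$ and $\kappa\ge0$, a *$(\lambda,\kappa)$-almost-geodesic* is an absolutely continuous curve $\sigma:[0,T]\to\Omega$ such that $k_\Omega(\sigma;\sigma')\le\lambda$ almost everywhere and
$$
\lambda^{-1}|t-s|-\kappa\le K_\Omega(\sigma(s),\sigma(t))\le\lambda|t-s|+\kappa\qquad\text{for all }s,t.
$$
The boundary is *visible* if any two distinct points $p,q\in\partial\Omega$ have neighbourhoods $U_p,U_q$ with disjoint closures and the following property: for each $(\lambda,\kappa)$, some compact subset of $\Omega$ meets every $(\lambda,\kappa)$-almost-geodesic from $U_p$ to $U_q$.

For a real $C^2$ function $F$, write
$$
\partial F(v)=\sum_j F_{z_j}v_j,\qquad LF(v)=\sum_{j,l}F_{z_j\bar z_l}v_j\bar v_l .
$$
A real submanifold $S\subset\mathbb C^n$ is *totally real* if $T_xS\cap iT_xS=\{0\}$ for all $x\in S$. Curves and single points are totally real.

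**Definition.** Let $m>2$ be real. A point $p\in\partial\Omega$ satisfies $(H_m)$ if $\Omega$ has a $C^2$ defining function $r$ near $p$, and there are a totally real $C^2$ submanifold $S\ni p$ and a constant $c>0$ such that, at every $\xi\in\partial\Omega$ near $p$,
$$
Lr(v)\ge c\,\operatorname{dist}(\xi,S)^{m-2}|v|^2\qquad\text{whenever }\partial r(v)=0 .
$$

The left side is the Levi form of $\partial\Omega$. Changing $r$ multiplies it by a positive continuous factor, so the condition does not depend on $r$.

**Theorem.**

**(a) Metric estimate.** *If $p$ satisfies $(H_m)$, there is $c>0$ such that*
$$
k_\Omega(z;v)\ge c\,\frac{|v|}{\delta(z)^{1/m}} \tag{1}
$$
*for all $z\in\Omega$ near $p$ and all $v\in\mathbb C^n$. If $\Omega$ is bounded and every boundary point satisfies $(H_m)$, then (1) holds on all of $\Omega$.*

*Now let $\Omega$ be hyperbolic, and suppose that each $p\in\partial\Omega$ satisfies $(H_{m_p})$ for some $m_p>2$.*

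**(b) Visibility.** *The boundary $\partial\Omega$ is visible.*

**(c) Extension.** *Let $X$ be a complex manifold and $Z\subset X$ an analytic hypersurface with at most normal-crossing singularities. Every holomorphic map $f:X\setminus Z\to\Omega$ extends to a continuous map $X\to\Omega\cup\{\infty\}$. The target has the topology of the one-point compactification of $\mathbb C^n$.*

### 1.2. Previous results

Banik and Bharali [1] consider pseudoconvex domains with $C^2$ boundary whose weakly pseudoconvex points lie in a closed $C^2$ submanifold $S\subset\partial\Omega$. They assume the Levi inequality above off $S$, and prove:

- (b) for unbounded hyperbolic domains, when $S$ is a curve and the inequality holds near each weakly pseudoconvex point $p$ with some exponent $m_p$ [1, Theorem 1.2];
- (c) for the same domains, with target $\overline\Omega\cup\{\infty\}$ [1, Theorem 1.5];
- the global estimate (1) for bounded domains, when $S$ is totally real and the inequality holds with one exponent $m$ [1, Theorem 1.6].

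The theorem above contains all three. At a weakly pseudoconvex point, their hypothesis gives $(H_m)$, because on $S$ the inequality is just pseudoconvexity. A strongly pseudoconvex point $p$ satisfies $(H_m)$ for every $m>2$, with $S=\{p\}$.

The proof of (1) in [1] starts from the plurisubharmonic weights of Khanh and Zampieri [10]. It then applies the Ha–Khanh regularity theorem for the Monge–Ampère equation [7], Richberg's smoothing theorem, and an estimate of Sibony [14]. For (b), the authors also construct auxiliary bounded pseudoconvex subdomains, localise by a method of Gaussier [6], and invoke the visibility criterion of Bharali and Zimmer [3]. For (c), they deduce hyperbolic imbedding from (b) and apply a theorem of Joseph and Kwack [8].

The Monge–Ampère equation can already be avoided. As noted in [1], one can use the defining function constructed in [7, Theorem 2.1]. The shortest earlier route that I know feeds the weights of [10] into Khanh's metric estimate [9, Theorem 1.2] and then applies [3]. Both alternatives rest on the same construction. One builds a weight at every scale, sums the weights dyadically, constructs a bumping function at each boundary point, and converts these into peak functions.

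### 1.3. What is new

The contribution is the proof.

- Lemma 1 replaces the weights, the peak functions and the Monge–Ampère equation by one formula, verified by the chain rule.
- Lemma 2 works directly on an unbounded domain, so no auxiliary domain is needed.
- Part (c) follows from (a) by averaging over a torus, without visibility or the Joseph–Kwack theorem.

The statements also improve slightly on [1]. The submanifold in (b) and (c) need not be a curve, and the extension in (c) omits $\partial\Omega$.

Several underlying ideas are classical. Strict plurisubharmonicity of the squared distance to a totally real submanifold is standard. Perturbing a defining function and taking a fractional power go back to Diederich and Fornæss [4, 5]. Lemma 2 is a local form of Sibony's estimate [14]. Section 4 is a direct version of the argument of Bharali and Zimmer [2, 3]; see [12] for related quantitative estimates. The use of short loops in Section 5 goes back to Kwack [11]. We prove everything we need from these sources.

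Besides basic function theory, we use the trivial bound $k_\Omega(z;v)\le |v|/\delta(z)$ and two standard facts [13]:

1. $K_\Omega$ is continuous, and it is the infimum of the $k_\Omega$-lengths of piecewise $C^1$ curves.
2. If $\Omega$ is hyperbolic, then on each compact subset of $\Omega$ we have $k_\Omega(z;v)\ge c|v|$ for some $c>0$. This is needed only for (c).

The letters $c,C$ denote positive constants that may change from line to line, and "psh" means plurisubharmonic.

## 2. The barrier

Let $p$ satisfy $(H_m)$. After a unitary change of coordinates, $\Omega$ is given near $p$ by $r<0$, where
$$
r(z)=\varphi(z_1,\dots,z_{n-1},\operatorname{Re}z_n)-\operatorname{Im}z_n,\qquad \varphi\in C^2 .
$$
Put $e=(0,\dots,0,i)$. For $z$ near $p$ and small real $t$,
$$
r(z+te)=r(z)-t,\qquad\text{and}\qquad \delta(z)\le|r(z)|\le C\delta(z)\quad\text{if }z\in\Omega. \tag{2}
$$
We choose this $r$ because its derivatives are constant in the direction $e$. This is why $C^2$ regularity suffices.

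**Lemma 1.** *There are a neighbourhood $U$ of $p$ and a $C^2$ function $u$ on $\Omega\cap U$ such that*
$$
-C\delta^{2/m}\le u<0\qquad\text{and}\qquad Lu(v)\ge|v|^2\quad\text{for all }v\in\mathbb C^n .
$$

*Proof.* Write $d=\operatorname{dist}(\cdot,S)$. Throughout, $z\in\Omega$ is near $p$ and $|v|=1$.

**Step 1: the Levi inequality at interior points.** The point $\xi=z+r(z)e$ lies on $\partial\Omega$, and $r$ has the same first and second derivatives at $z$ and at $\xi$. Since $\operatorname{Re}\partial r(e)=-\tfrac12$, the vector
$$
v'=v-\frac{\partial r(v)}{\partial r(e)}\,e
$$
satisfies $\partial r(v')=0$ and $|v-v'|\le2|\partial r(v)|$.

The Hermitian form $Lr-c\,d(\xi)^{m-2}|\cdot|^2$ has bounded coefficients, and it is nonnegative at $v'$ by $(H_m)$. Its value at $v$ is therefore at least $-C|\partial r(v)|$. Also $d(z)\le d(\xi)+|r(z)|$, so
$$
d(z)^{m-2}\le2^{m-2}\big(d(\xi)^{m-2}+|r(z)|^{m-2}\big).
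$$
Hence there are constants $c_0,C_0>0$ such that, at $z$,
$$
Lr(v)\ge c_0d^{m-2}-C_0\big(|r|^{m-2}+|\partial r(v)|\big). \tag{3}
$$

**Step 2: the formula.** Near $p$, write $S=\{g=0\}$, where $g=(g_j)$ is a $C^2$ submersion into $\mathbb R^{2n-\dim S}$. At $p$ we have
$$
L(|g|^2)(v)=2\sum_j|\partial g_j(v)|^2=\tfrac12\big(|Dg(v)|^2+|Dg(iv)|^2\big).
$$
This is positive, because $v$ and $iv$ cannot both be tangent to $S$. So $|g|^2$ is strictly psh near $p$.

Since $m>2$ and $|g|\le Cd$, the function $F=|g|^m$ is $C^2$, and its first and second derivatives are $O(d^{m-2})$. Replacing $g$ by $\varepsilon g$ multiplies $F$ by $\varepsilon^m$. We can therefore fix $g$ so that
$$
|LF(v)|+C_0|\partial F(v)|\le c_0d^{m-2}. \tag{4}
$$
Set
$$
a=\frac2m\in(0,1),\qquad w=F-r=F+|r|>0,\qquad u=|g|^2-w^a .
$$
Since $|g|^2=F^a$ and $F^a<(F+|r|)^a\le F^a+|r|^a$, we have $-|r|^a\le u<0$. By (2), this gives the first assertion.

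**Step 3: the complex Hessian.** We have $|r|\le w$ and $|\partial r(v)|\le|\partial w(v)|+|\partial F(v)|$. Thus (3) and (4) give
$$
-Lw(v)=Lr(v)-LF(v)\ge-C_0\big(w^{m-2}+|\partial w(v)|\big).
$$
Put $y=|\partial w(v)|/w$. By the chain rule,
$$
\begin{aligned}
L(-w^a)(v)&=-aw^{a-1}Lw(v)+a(1-a)w^{a-2}|\partial w(v)|^2\\
&\ge-aC_0w^{a+m-3}+aw^a\big((1-a)y^2-C_0y\big)\\
&\ge-C\big(w^{a+m-3}+w^a\big),
\end{aligned}
$$
because the quadratic in $y$ is bounded below.

Both exponents in the last line are positive, since $a+m-3=(m-1)(m-2)/m$. As $z\to p$ we have $w\to0$, so that line tends to $0$. Meanwhile $L(|g|^2)(v)$ stays above a positive constant. Hence $Lu(v)\ge c>0$ near $p$. Replacing $u$ by $u/c$ finishes the proof. ∎

## 3. The metric estimate

**Lemma 2.** *Let $p\in\partial\Omega$, and let $u<0$ be a $C^2$ function on $\Omega\cap B(p,3R)$. Suppose that $Lu(v)\ge|v|^2$ for all $v$, and that $u(x)\to0$ as $x\to p$. Then, for all $z\in\Omega$ close enough to $p$ and all $v$,*
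$$
k_\Omega(z;v)\ge\frac{|v|}{\sqrt{|u(z)|}} .
$$

*Proof.* Let $z\in\Omega\cap B(p,R)$, and put $s=|u(z)|$ and $M=R^2/(2s)$. On $\Omega\cap B(z,2R)$ define
$$
G(x)=\log\frac{|x-z|^2}{s}+\frac{u(x)-|x-z|^2}{s}.
$$
Both summands are psh. With $t=|x-z|^2/s$, we have $G\le\log t-t$. The inequalities $\log t\le t-1$ and $\log t\le t/2$ show that
$$
G\le-1\ \text{ everywhere},\qquad G\le-M\ \text{ where }|x-z|\ge R.
$$

On $\Omega\cap\{|x-z|=\sqrt s\}$ we have $sG=u-s$, which tends to $0$ uniformly as $z\to p$. So if $z$ is close enough to $p$, then $s<R^2/2$, and $G>-M$ on this set. For $x\in\Omega$, define
$$
\widetilde G(x)=
\begin{cases}
G(x), & |x-z|\le\sqrt s,\\
\max\{G(x),-M\}, & \sqrt s<|x-z|<2R,\\
-M, & |x-z|\ge2R.
\end{cases}
$$
The first two formulas agree near $|x-z|=\sqrt s$, and the last two agree on $R<|x-z|<2R$. Thus $\widetilde G$ is psh on all of $\Omega$. Since $M>1$, we also have $\widetilde G\le-1$.

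Let $f:\mathbb D\to\Omega$ be holomorphic, with $f(0)=z$ and $f'(0)\ne0$. Since $(f(\zeta)-z)/\zeta$ is holomorphic, the function
$$
\widetilde G(f(\zeta))-\log|\zeta|^2
$$
extends subharmonically across $0$, with value $\log(|f'(0)|^2/s)-1$ there. Its upper limit at $\partial\mathbb D$ is at most $-1$. The maximum principle gives $|f'(0)|^2\le s$, which is the assertion. ∎

**Proof of (a).** Lemmas 1 and 2 give (1) near $p$.

If $\Omega$ is bounded and every boundary point satisfies $(H_m)$, finitely many such neighbourhoods cover $\partial\Omega$. On the rest of $\Omega$, the function $\delta$ is bounded below, and Cauchy's estimate gives $k_\Omega(z;v)\ge|v|/\operatorname{diam}\Omega$. So (1) holds on all of $\Omega$. ∎

**Remark.** The exponent is sharp. The domain $\{\operatorname{Im}z_2>|z_1|^m\}$ satisfies $(H_m)$ at $0$, with $S=\{0\}\times\mathbb R$. For $y>0$, the disc $\zeta\mapsto(y^{1/m}\zeta,iy)$ shows that
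$$
k_\Omega\big((0,iy);(1,0)\big)\le y^{-1/m}\le\delta(0,iy)^{-1/m}.
$$

## 4. Visibility

**Proof of (b).** Fix distinct points $p,q\in\partial\Omega$, and let $m=m_p$. Choose a closed ball $B=\overline{B(p,2R)}$ so small that $q\notin B$, that $2R\le\frac12$, and that (1) holds on $\Omega\cap B$. Shrinking $B$ if necessary, choose $b>0$ so that $B+[0,b]e$ lies in the neighbourhood where (2) holds.

We first bound $K_\Omega$ from above. For $z\in\Omega\cap B$ and $0\le t\le b$, (2) gives $z+te\in\Omega$ and $\delta(z+te)\ge c(\delta(z)+t)$. The segment from $z$ to $z+be$ therefore has $k_\Omega$-length at most $C\log(1+b/\delta(z))$. It ends in the compact set $(\overline\Omega\cap B)+be\subset\Omega$, which has finite $K_\Omega$-diameter. Since $\delta\le\frac12$ on $B$, there is a constant $A>0$ such that
$$
K_\Omega(z,z')\le A\log\frac1{\min\{\delta(z),\delta(z')\}}\qquad(z,z'\in\Omega\cap B). \tag{5}
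$$

Let $U_p=B(p,R)$, and let $U_q$ be a ball about $q$ whose closure misses $B$. Take a $(\lambda,\kappa)$-almost-geodesic from $U_p$ to $U_q$, and let $\sigma:[0,T]\to\Omega\cap B$ be its part up to the first time it reaches $\partial B$. The Euclidean length of $\sigma$ is at least $R$.

Put $\delta_t=\delta(\sigma(t))$, and let $D=\delta_{t_0}$ be the maximum of $\delta_t$ on $[0,T]$. By (5),
$$
\lambda^{-1}|t-t_0|-\kappa\le K_\Omega(\sigma(t),\sigma(t_0))\le A\log(1/\delta_t).
$$
Thus $\delta_t\le\exp\big((\kappa-\lambda^{-1}|t-t_0|)/A\big)$. By (1), for almost every $t$,
$$
|\sigma'(t)|\le C\lambda\,\delta_t^{1/m}\le C\lambda\,D^{1/(2m)}\delta_t^{1/(2m)} .
$$
Integrating, we obtain
$$
R\le\int_0^T|\sigma'(t)|\,dt\le C\lambda\,D^{1/(2m)}\int_{-\infty}^{\infty}\exp\Big(\frac{\kappa-\lambda^{-1}|t|}{2mA}\Big)\,dt .
$$
The last integral is finite and does not depend on the curve. So $D\ge D_0$ for some $D_0>0$ independent of the curve. Every $(\lambda,\kappa)$-almost-geodesic from $U_p$ to $U_q$ therefore meets the compact set $\{z\in\Omega\cap B:\delta(z)\ge D_0\}$. ∎

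## 5. The Picard-type theorem

**Proof of (c).** For every ball $E\subset\mathbb C^n$ there is $c_E>0$ such that
$$
k_\Omega(z;v)\ge c_E|v|\qquad(z\in\Omega\cap E,\ v\in\mathbb C^n). \tag{6}
$$
Indeed, (a) gives this near the compact set $\partial\Omega\cap\overline E$, and hyperbolicity gives it on the remaining compact part of $\Omega\cap\overline E$.

Fix a point of $Z$. Choose coordinates $x\in\mathbb D^\ell$ centred at this point, in which $Z\subset\{x_1\cdots x_\ell=0\}$. Let $\mu\in\mathbb C^n$ be the constant term of the Laurent series of $f$ on $(\mathbb D\setminus\{0\})^\ell$. For every $x$ in this set, $\mu$ is the mean of
$$
f(e^{i\theta_1}x_1,\dots,e^{i\theta_\ell}x_\ell)\quad\text{over }\theta\in[-\pi,\pi]^\ell .
$$
Given $R>0$, put
$$
E=B(\mu,2R),\qquad N=\frac2{c_ER},\qquad P_R=\{x:\ 0<|x_j|<e^{-\pi N}\text{ for all }j\}.
$$

*Claim: $|f-\mu|$ does not take the value $R$ on $P_R$.*

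Suppose that $x\in P_R$ and $|f(x)-\mu|=R$. For $\theta\in[-\pi,\pi]^\ell$, the map
$$
\gamma(\zeta)=f(e^{i\zeta\theta_1}x_1,\dots,e^{i\zeta\theta_\ell}x_\ell)
$$
is holomorphic from the strip $|\operatorname{Im}\zeta|<N$ to $\Omega$. So $k_\Omega(\gamma(t);\gamma'(t))\le1/N$ for real $t$. By (6), $|\gamma'(t)|\le R/2$ whenever $\gamma(t)\in E$.

The point $\gamma(0)=f(x)$ is at distance $R$ from $\partial E$. Hence $\gamma$ stays in $E$ on $[0,1]$, and $|\gamma(1)-f(x)|\le R/2$. Averaging over $\theta$ gives $|\mu-f(x)|\le R/2$. This contradiction proves the claim.

Since $P_R$ is connected, either $|f-\mu|<R$ throughout $P_R$, or $|f-\mu|>R$ throughout $P_R$. If the first case occurs for some $R$, then $f$ extends holomorphically near $0$ by Riemann's extension theorem. Otherwise the second case occurs for every $R$. Each $P_R$ is dense in a neighbourhood of $0$, so then $f(x)\to\infty$ as $x\to0$ in $X\setminus Z$.

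Thus $f$ has a limit in the metrisable space $\overline\Omega\cup\{\infty\}$ at every point of $X$. Since $X\setminus Z$ is dense, these limits define a continuous extension.

Finally, suppose that the limit at our chosen point is some $p\in\partial\Omega$. Let $u$ be the function of Lemma 1 at $p$. Then $\zeta\mapsto u(f(\zeta,\dots,\zeta))$ is negative and subharmonic on a small punctured disc, and it tends to $0$ at the centre. It therefore extends subharmonically with a strict maximum at the centre, which is impossible. So the extension takes its values in $\Omega\cup\{\infty\}$. ∎
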